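\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle {#1} \rangle}
\newcommand{\mH}{\mathcal H}
\newcommand{\mD}{\mathfrak D}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fO}{{\mathfrak O}}

\title{\textbf{Homogenization of Dirac fluids by folding currents onto the unit cell}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Charge and heat move through the Dirac fluid of graphene according to a
degenerate diffusion system coupled to a Stokes equation. Bal, Lucas and
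Luskin showed by Tartar's energy method that, in a sufficiently oscillatory
periodic medium, the currents obey a constant coefficient diffusion law at
large scales.

We give a simpler proof. The current is multiplied by a cutoff function and
summed over all periods. The sum is a periodic field that solves the cell
problem up to an error of the order of the period, and the effective law is
read off from it. The argument works at a fixed scale, with no subsequences
and no limits of oscillating products. It also gives a first-order error bound
for the effective law on any bounded open set.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrodynamic transport}

Near charge neutrality, the electrons of clean graphene collide with one
another often enough to behave as a viscous fluid \cite{LF}. The linear
response of this fluid in an inhomogeneous background is described by a system
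of the form \cite{BLL,LCFKS}
\begin{equation}\label{eq:syst}
  \nabla\cdot J=0,\qquad J=-(\nabla\psi)a^Ta+vb,\qquad
  (\nabla\psi)b^T+S^TSv=0 .
\end{equation}
Here $v$ is the velocity in $\Rm^D$, and the operator
$S=(\eta^{1/2}\nabla,\zeta^{1/2}\nabla\cdot)$ carries the viscosities. The row
vector $\psi$ collects $m$ thermodynamic variables, and the columns of $J$ are
the $m$ conserved currents. For graphene, $D=m=2$, the variables are the
perturbations of the chemical potential and the temperature, and
\[
  a=\sigma_Q^{1/2}(-1,\gamma),\qquad b=(n,s),
\]
where $\sigma_Q$ is the quantum conductivity, $\gamma$ the background chemical
potential, and $n$ and $s$ the charge and entropy densities.

Since $a$ has rank $m-1$, the system is not elliptic in $\psi$ alone. The
question is whether a large sample nevertheless obeys an Ohm law
$-\nabla\psi=\bar\fa J$ with a constant positive definite tensor $\bar\fa$.

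\subsection{Homogenization}

Bal, Lucas and Luskin answered this question for periodic media. They replaced
\eqref{eq:syst} by a minimization problem for $J$ and wrote $J$ as the
divergence of an antisymmetric potential $f$. Their main theorem
\cite[Theorem 4.1]{BLL} states that $f$ converges in $L^2$ to the solution of
a constant coefficient system as the period $\eps$ tends to zero. Its proof,
the only one known to us for this system, follows Tartar's energy method as
presented in \cite{BLP}. It builds harmonic coordinates from the corrector,
pairs them with $f$ in a Green identity, and passes to the limit in four
products of weakly and strongly convergent sequences, treating the viscous and
nonviscous terms separately. Other problems that mix two orders of
differentiation were homogenized in \cite{BLP,FM}, and with rates, by
two-scale expansions, in \cite{NS}.

The proof given here carries the solution to the cell instead of carrying the
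corrector to the domain. Given a cutoff function $\phi$, we fold the current
$J_\eps$ onto the unit cell:
\[
  j(y)=\eps^D\sum_{z\in\Zm^D}(\phi J_\eps)\big(\eps(y+z)\big).
\]
Folding commutes with periodic differential operators, and a derivative that
falls on $\phi$ gains a factor $\eps$. Hence $j$ solves the cell problem up to
$O(\eps)$. Its mean is $\int\phi J_\eps$, and the field that drives it has
mean $-\int\phi\nabla\psi_\eps+O(\eps)$. For a solution of the cell problem,
$\bar\fa$ is by definition the map from the first of these means to the
second. This gives the effective law.

The ingredients have precedents. The field $j$ is the pairing with $\phi$ of
the kinetic decomposition of Jabin and Tzavaras \cite{JT}, who observed that
this decomposition satisfies equations of its own and applied it to transport
and enhanced diffusion. It is also the Bloch transform of $\phi J_\eps$ at zero
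quasimomentum, and localizing before a Bloch transform is an idea of Conca and
Vanninathan \cite{CV}. Our test functions are those of two-scale convergence
\cite{Allaire,Nguetseng}, and periodic unfolding \cite{CDG} uses the same
change of variables without summing over the cells. The simplification comes
from comparing $j$ with the cell problem at fixed $\eps$. There is then no
two-scale limit to construct or characterize, and no Bloch spectrum or
two-scale expansion to estimate. The corrector is only used as an element of a
Hilbert space on the cell. It is never rescaled and needs no potential.

Section \ref{sec:VF} sets up the cell problem, and section \ref{sec:per}
proves the homogenization result, Theorem \ref{thm:main}. No result of
\cite{BLL} is assumed. For $D\geq3$ a current does not determine its
potential, so the statement in \cite{BLL} requires a normalization that is not
specified there. We prove convergence for every bounded linear normalization,
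and show in section \ref{sec:pot} that one always exists. It can be chosen to
preserve the boundary values of $f$ when $D=2$ or the domain is Lipschitz. An
example shows that on rough domains in dimension three no potential with these
boundary values need exist. The separate subadditivity theorem of \cite{BLL}
for random media is not discussed.

\section{Variational formulation and effective coefficients}
\label{sec:VF}

This section concerns the unit cell $Y=(0,1)^D$. The setting and hypotheses
are those of \cite{BLL}. We take $D\geq2$, since one-dimensional currents are
constant. Periodic means $\Zm^D$-periodic, $\aver{j}=\int_Yj$ denotes the
mean, $(\cdot,\cdot)$ the Euclidean inner product of tensors, and
$\|\cdot\|_U$ the norm of $L^2(U)$.

\subsection{Variational formulation for currents}

The coefficients $a$ and $b$ are periodic and $C^1$, with values in
$\Rm^{(m-1)\times m}$ and $\Rm^{1\times m}$, and at each point their rows
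together form a basis of $\Rm^m$. The dual basis defines periodic $C^1$
matrices $w$ and $u$ of the same sizes with $w^Ta+u^Tb=I_m$. The viscosities
are periodic and bounded, with $\eta\geq\eta_0>0$ as a symmetric matrix and
$\zeta\geq0$.

Currents take values in $\Rm^{D\times m}$, and their divergence is taken
column by column. A \emph{potential} is a tensor field $f$ with
$f^i_{l\alpha}=-f^l_{i\alpha}$ for $1\leq i,l\leq D$ and $1\leq\alpha\leq m$.
It generates the divergence-free current
$(\nabla\cdot f)_{l\alpha}=\sum_i\partial_if^i_{l\alpha}$.

Eliminating $v=Ju^T$ from \eqref{eq:syst} gives
$-\nabla\psi=Jw^Tw+S^TS(Ju^T)u$. The associated bilinear form is
\[
  \fa(J,\tilde J)=\int_Y(RJ,R\tilde J),\qquad RJ=\big(Jw^T,\,S(Ju^T)\big).
\]
Because $u$ is $C^1$, the operator $R$ is of first order with bounded periodic
coefficients.

\begin{definition}[Oscillations]
The medium is sufficiently oscillatory if
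\[
  \fO=\min_{|\theta|=1}\ \max_{1\leq\alpha\leq m}\
  \aver{(\theta\cdot\nabla b_\alpha)^2}>0 .
\]
\end{definition}

We assume this throughout. It yields the following estimate, which corresponds
to \cite[Proposition 2.6]{BLL}; the first step of the proof is taken from
there.

\begin{lemma}\label{lem:coer}
If $J\in L^2(Y)$ is divergence-free in $Y$ and $Ju^T\in H^1(Y)$, then
$\|J\|_Y\leq C\|RJ\|_Y$.
\end{lemma}

\begin{proof}
Let $\theta=\aver{Ju^T}\in\Rm^D$. Since
$J-\theta b=(Jw^T)a+(Ju^T-\theta)b$, the Poincar\'e inequality gives
$\|J-\theta b\|_Y\leq C\|RJ\|_Y$. The $L^2(Y)$ distance from $\theta b$ to the
closed subspace of divergence-free fields is a seminorm in $\theta$. It
vanishes only if $\theta\cdot\nabla b=0$, that is, only if $\theta=0$. It is
therefore a norm on $\Rm^D$, and $|\theta|\leq C\|J-\theta b\|_Y$.
\end{proof}

\subsection{Effective tensor}

Let $\mD_\sharp$ be the space of currents $\nabla\cdot g$ with $g$ a smooth
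periodic potential, and let $\mH_\sharp$ be its completion for the norm
$\|R\cdot\|_Y$. By Lemma \ref{lem:coer}, the elements of $\mH_\sharp$ are
periodic $L^2$ fields of mean zero.

For $c\in\Rm^{D\times m}$, the corrector $\chi_c\in\mH_\sharp$ is defined by
$\fa(k,c+\chi_c)=0$ for all $k\in\mH_\sharp$. Thus $-\chi_c$ is the orthogonal
projection of $c$ onto $\mH_\sharp$, and $\|R\chi_c\|_Y\leq\|Rc\|_Y\leq C|c|$.
The effective tensor is the symmetric map defined by
$(c',\bar\fa c)=\fa(c'+\chi_{c'},c+\chi_c)$. Equivalently,
\begin{equation}\label{eq:cell}
  \fa(c'+k,c+\chi_c)=(c',\bar\fa c)\qquad
  \text{for all } c,c'\in\Rm^{D\times m},\ k\in\mH_\sharp .
\end{equation}
It is positive definite, since
$|c|^2\leq\|c+\chi_c\|_Y^2\leq C(c,\bar\fa c)$ by Lemma \ref{lem:coer}.

To apply \eqref{eq:cell} to a field that is only nearly divergence-free, we
use the Helmholtz decomposition on the torus.

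\begin{lemma}\label{lem:helm}
Every smooth periodic field $j$ with values in $\Rm^{D\times m}$ can be
written as $j=\aver{j}+\nabla\cdot g+r$, where $g$ is a smooth periodic
potential that depends linearly on $j$, and
\[
  \|g\|_{H^1(Y)}\leq C\|j\|_Y,\qquad \|r\|_{H^1(Y)}\leq C\|\nabla\cdot j\|_Y .
\]
\end{lemma}

\begin{proof}
Solve $\Delta h=j-\aver{j}$ by Fourier series. Set
$g^i_{l\alpha}=\partial_ih_{l\alpha}-\partial_lh_{i\alpha}$ and
$r=\nabla(\nabla\cdot h)=\nabla\Delta^{-1}\nabla\cdot j$. Both bounds follow
from the Parseval identity.
\end{proof}

\section{Folding and periodic homogenization}
\label{sec:per}

We now let the coefficients oscillate at a scale $0<\eps\leq1$ in an arbitrary
bounded open set $X\subset\Rm^D$. The boundary datum is a potential $f_0$,
smooth on $\overline X$, with current $J_0=\nabla\cdot f_0$. The constants $C$,
and those implicit in $O(\eps)$, depend only on the coefficients, $X$ and
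$f_0$.

Let $\aver{\cdot,\cdot}$ be the inner product of $L^2(X)$. Coefficients with a
subscript $\eps$ are evaluated at $x/\eps$, and for a periodic field $k$ we
write $k^\eps(x)=k(x/\eps)$. The rescaled form is
\[
  \fa_\eps(J,\tilde J)=\aver{R_\eps J,R_\eps\tilde J},\qquad
  R_\eps J=\big(Jw_\eps^T,\,\eps S_\eps(Ju_\eps^T)\big).
\]
The chain and product rules give $R_\eps k^\eps=(Rk)^\eps$ and, for a field $F$
and a scalar function $\phi$,
\begin{equation}\label{eq:rules}
  |R_\eps F|\leq C\big(|F|+\eps|\nabla F|\big),\qquad
  |R_\eps(\phi F)-\phi R_\eps F|\leq C\eps|\nabla\phi|\,|F| .
\end{equation}

\begin{definition}[Test functions]
The space $\mD_D$ consists of the currents $\nabla\cdot g$, where $g$ is a
potential smooth on $\overline X$ such that $g$ and $(\nabla\cdot g)u_\eps^T$
vanish on $\partial X$. Its completion for the norm $\|R_\eps\cdot\|_X$ is
$\mH_D$. The subspace $\mD_0\subset\mD_D$ corresponds to $g\in C_c^\infty(X)$,
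and $\mH^1_D$ is the closure of $\mD_0$ in $L^2(X)$.
\end{definition}

A function in $C^1(\overline X)$ that vanishes on $\partial X$ belongs to
$H^1_0(X)$, whatever the boundary, as one sees by truncating it at small
heights. Hence a current $\tilde J\in\mD_D$ belongs to $\mH^1_D$, and its
extension by zero is divergence-free in $\Rm^D$ with
$\tilde Ju_\eps^T\in H^1(\Rm^D)$. We apply Lemma \ref{lem:coer}, rescaled, on
each cube $\eps(z+Y)$, $z\in\Zm^D$, and sum the squares. After completion this
gives $\mH_D\subset\mH^1_D$ and
\begin{equation}\label{eq:coer}
  \|\tilde J\|_X\leq C\|R_\eps\tilde J\|_X\qquad\text{for all }\tilde J\in\mH_D .
\end{equation}
By the Riesz theorem, the heterogeneous and homogenized problems
\begin{align}
  J_\eps&\in J_0+\mH_D, & \fa_\eps(J_\eps,\tilde J)&=0
     \quad\text{for all }\tilde J\in\mH_D, \label{eq:het}\\
  J&\in J_0+\mH^1_D, & \aver{\bar\fa J,\tilde J}&=0
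     \quad\text{for all }\tilde J\in\mH^1_D, \label{eq:hom}
\end{align}
have unique solutions. Problem \eqref{eq:hom} says that $\bar\fa J$ is
curl-free in $X$. It is the system written
$-\nabla\cdot(\bar\fa\nabla\cdot f)=0$ in \cite{BLL}.

\begin{definition}[Gauges]
Fix an open cube $Q\supset\overline X$. A gauge is a bounded linear map $G$
from $\mH^1_D$ to the potentials in $H^1(Q)$ such that
$\nabla\cdot G\tilde J=\tilde J$ in $X$. The corresponding potentials of
$J_\eps$ and $J$ are
\[
  f_\eps=f_0+G(J_\eps-J_0),\qquad f=f_0+G(J-J_0).
\]
We call $G$ a Dirichlet gauge if its values lie in $H^1_0(X)$, extended by
zero. In that case $f_\eps=f=f_0$ on $\partial X$.
\end{definition}

Gauges are constructed in section \ref{sec:pot}. They serve only to translate
convergence of currents into convergence of potentials.

\medskip

The \emph{fold} of a field $F\in L^2(X)$, extended by zero, is the periodic
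field
\[
  P_\eps F(y)=\eps^D\sum_{z\in\Zm^D}F\big(\eps(y+z)\big).
\]
The sum is locally finite, so $P_\eps F$ is smooth when $F\in C_c^\infty(X)$.

\begin{lemma}\label{lem:fold}
For $F\in L^2(X)$ and periodic $k\in L^2(Y)$, we have
$\|P_\eps F\|_Y\leq C\|F\|_X$ and $\|k^\eps\|_X\leq C\|k\|_Y$. If
$F\in C_c^\infty(X)$ and $k$ is smooth, then
\[
  \aver{P_\eps F}=\int_XF,\qquad
  \nabla\cdot P_\eps F=\eps P_\eps(\nabla\cdot F),\qquad
  \fa(P_\eps F,k)=\fa_\eps(F,k^\eps).
\]
\end{lemma}

\begin{proof}
The cubes $\eps(z+Y)$ tile $\Rm^D$, so that
$\int_Y(P_\eps F,k)=\aver{F,k^\eps}$. The set $X$ meets $O(\eps^{-D})$ of these
cubes. This gives the bound on $k^\eps$, and the bound on $P_\eps F$ is its
dual. The identities follow by taking $k$ constant and by differentiating the
sum, which gives $RP_\eps F=P_\eps R_\eps F$ because the coefficients are
periodic.
\end{proof}

We can now prove the homogenization theorem. Parts (ii) and (iii) are the
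result of \cite{BLL}, and part (i) is the effective law with an error bound.

\begin{theorem}\label{thm:main}
Assume $\fO>0$, let $X$ be a bounded open set, and let $J_\eps$ and $J$ solve
\eqref{eq:het} and \eqref{eq:hom}.
\begin{enumerate}
\item[(i)] For every $\Phi\in C_c^\infty(X;\Rm^{D\times m})$,
\[
  \big|\fa_\eps(J_\eps,\Phi)-\aver{\bar\fa J_\eps,\Phi}\big|
  \leq C\eps\|\Phi\|_{C^2}.
\]
\item[(ii)] As $\eps\to0$, $J_\eps$ converges to $J$ weakly in $L^2(X)$.
\item[(iii)] In every gauge, $f_\eps$ converges to $f$ strongly in $L^2(X)$
and weakly in $H^1(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The current $J_\eps$ minimizes $\|R_\eps\cdot\|_X$ over $J_0+\mH_D$, so
$\|R_\eps J_\eps\|_X\leq\|R_\eps J_0\|_X\leq C$. Applying \eqref{eq:coer} to
$J_\eps-J_0$ gives $\|J_\eps\|_X\leq C$. Choose a smooth current
$K\in J_0+\mD_D$ with $\|R_\eps(K-J_\eps)\|_X\leq\eps$. Then
$\|K-J_\eps\|_X\leq C\eps$ and
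\begin{equation}\label{eq:K}
  \|K\|_X+\|R_\eps K\|_X\leq C,\qquad
  |\fa_\eps(K,\tilde J)|\leq\eps\|R_\eps\tilde J\|_X
  \quad\text{for }\tilde J\in\mD_0 .
\end{equation}
It suffices to prove (i) with $K$ in place of $J_\eps$. By linearity we may
take $\Phi=\phi c$, where $|c|=1$ and $\phi$ is scalar with
$\|\phi\|_{C^2}\leq1$.

\smallskip
\emph{Folding.} Let $j=P_\eps(\phi K)$. Since $\nabla\cdot K=0$, Lemma
\ref{lem:fold} gives
\begin{equation}\label{eq:j}
  \aver{j}=\int_X\phi K,\qquad
  \|\nabla\cdot j\|_Y=\eps\|P_\eps(\nabla\phi\cdot K)\|_Y\leq C\eps .
\end{equation}
For $k$ constant or in $\mD_\sharp$, we also have
\begin{equation}\label{eq:swap}
  \fa(j,k)=\fa_\eps(\phi K,k^\eps)=\fa_\eps(K,\phi k^\eps)+O(\eps)\|Rk\|_Y .
\end{equation}
Indeed, by \eqref{eq:rules} and \eqref{eq:K}, both values of $\fa_\eps$ differ
from $\aver{\phi R_\eps K,(Rk)^\eps}$ by at most $C\eps(\|k\|_Y+\|Rk\|_Y)$,
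and $\|k\|_Y\leq C\|Rk\|_Y$ by Lemma \ref{lem:coer}.

\smallskip
\emph{The fold nearly solves the cell problem.} Let $k\in\mD_\sharp$ with
$\|Rk\|_Y\leq1$. By Lemmas \ref{lem:coer} and \ref{lem:helm},
$k=\nabla\cdot g$ with $\|g\|_{H^1(Y)}\leq C$. Then
\[
  \phi k^\eps=\tilde J-\eps\,\nabla\phi\cdot g^\eps,\qquad
  \tilde J=\eps\,\nabla\cdot(\phi g^\eps)\in\mD_0 .
\]
By \eqref{eq:rules} and Lemma \ref{lem:fold}, $R_\eps(\phi k^\eps)$ and
$R_\eps(\nabla\phi\cdot g^\eps)$ are bounded by $C$ in $L^2(X)$, hence so is
$R_\eps\tilde J$. Thus \eqref{eq:K} gives $\fa_\eps(K,\phi k^\eps)=O(\eps)$.
With \eqref{eq:swap} and density, we obtain
\begin{equation}\label{eq:near}
  |\fa(j,k)|\leq C\eps\|Rk\|_Y\qquad\text{for all }k\in\mH_\sharp .
\end{equation}

\smallskip
\emph{The effective law.} By Lemma \ref{lem:helm} and \eqref{eq:j}, we can
write $j=\aver{j}+k+r$ with $k\in\mD_\sharp$ and
$\|Rr\|_Y\leq C\|r\|_{H^1(Y)}\leq C\eps$. Using \eqref{eq:swap},
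\eqref{eq:near} and \eqref{eq:cell} in turn, we find
\begin{align*}
  \fa_\eps(K,\phi c)&=\fa(j,c)+O(\eps)\\
   &=\fa(j,c+\chi_c)+O(\eps)\\
   &=(\aver{j},\bar\fa c)+O(\eps).
\end{align*}
Since $(\aver{j},\bar\fa c)=\aver{\bar\fa K,\phi c}$ by \eqref{eq:j}, this
proves (i).

\smallskip
\emph{Convergence.} For $\Phi\in\mD_0$, we have
$\fa_\eps(J_\eps,\Phi)=0=\aver{\bar\fa J,\Phi}$, so (i) gives
$\aver{\bar\fa(J_\eps-J),\Phi}\to0$. The family $J_\eps-J$ is bounded in
$\mH^1_D$, where $\mD_0$ is dense and $\aver{\bar\fa\,\cdot,\cdot}$ is an
equivalent inner product. This proves (ii). Finally,
$f_\eps-f=G(J_\eps-J)$ tends to zero weakly in $H^1(Q)$, and strongly in
$L^2(Q)$ by the Rellich theorem.
\end{proof}

In the original variables, the distribution
$\Phi\mapsto\fa_\eps(J_\eps,\Phi)$ is $-\nabla\psi_\eps$. Part (i) therefore
says that the Ohm law $-\nabla\psi_\eps=\bar\fa J_\eps$ holds up to $O(\eps)$
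against test functions, and $-\nabla\psi_\eps$ converges to $\bar\fa J$ in the
sense of distributions. The proof of (i) is local: the boundary condition was
used only to produce a smooth divergence-free field satisfying \eqref{eq:K}.
The degeneracy of the system enters only through Lemma \ref{lem:coer}, which
is why the viscous term needs no separate treatment.

\section{Remarks on the choice of potentials}
\label{sec:pot}

This section constructs the gauges of Theorem \ref{thm:main}(iii) and compares
that statement with the one in \cite{BLL}. The coefficients play no role in
the construction.

\begin{proposition}\label{prop:gauge}
Every bounded open set $X$ has a gauge. If $D=2$, it has exactly one Dirichlet
gauge. If $X$ is a Lipschitz domain, it has a Dirichlet gauge in every
dimension.
\end{proposition}

\begin{proof}
A current in $\mD_0$, extended periodically from $Q$, is smooth,
divergence-free and of mean zero. Lemma \ref{lem:helm}, rescaled to $Q$,
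provides its potential, and this bounded linear map extends to $\mH^1_D$ by
density.

Next consider $\nabla\cdot$ as a map from the potentials in $H^1_0(X)$ to
$\mH^1_D$. Its range is dense. If $D=2$, a potential is one scalar function
per column and $\nabla\cdot$ is the rotated gradient, so the map is an
isomorphism by the Poincar\'e inequality.

For a bounded Lipschitz domain, we use the following case of
\cite[Theorem 1.1]{CM}: the image of the $(D-2)$-forms in $H^1_0(X)$ under the
exterior derivative has finite codimension in the space of closed $L^2$ forms
of degree $D-1$ on $\Rm^D$ supported in $\overline X$. This image is therefore
closed. Up to the Hodge star and a sign, the exterior derivative is our map
$\nabla\cdot$, which is thus onto $\mH^1_D$. Its restriction to the orthogonal
complement of its kernel has a bounded inverse, which is a Dirichlet gauge.
\end{proof}

For $D=2$, the case of graphene, Theorem \ref{thm:main} thus gives the
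statement of \cite{BLL} as written, on every bounded open set. For $D\geq3$,
some normalization is unavoidable. There are nonzero potentials
$g\in C_c^\infty(X)$ with $\nabla\cdot g=0$, and adding $\eps^{-1}g$ to
$f_\eps$ changes neither its current nor its boundary values. On the other
hand, Theorem \ref{thm:main} shows on every $X$ that arbitrary potentials of
$J_\eps$ and $J$ differ by a divergence-free potential plus the term
$G(J_\eps-J)$, which tends to zero in $L^2(X)$.

The proof in \cite{BLL} starts from potentials $f_\eps=f_0+g_\eps$ with
$g_\eps$ bounded in $H^1_0(X)$. Whenever such potentials exist, our conclusion
applies to them with no condition on $\partial X$. Normalize $g_\eps$ to be
orthogonal in $H^1_0(X)$ to the kernel of $\nabla\cdot$. By part (ii), every
weak limit point has divergence $J-J_0$, and it is orthogonal to the kernel,
so it is unique. Hence $f_\eps$ converges, weakly in $H^1(X)$ and strongly in
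$L^2(X)$, to a potential of $J$ that equals $f_0$ on $\partial X$.

\medskip

We close with an example in which no potential of $J_\eps$ has the prescribed
boundary values. Let $D=3$, so that potentials are vector fields and
$\nabla\cdot$ is the curl, and let all columns but one vanish. Inside a ball
$B$, take disjoint balls $B_n$ that avoid the center $x_*$ and converge to it.
In $B_n$, place a closed solid torus of revolution $\mathcal T_n$, with
azimuthal angle $\vartheta$, and a field $F_n\in C_c^\infty(B_n)$ equal to
$\lambda_n\nabla\vartheta$ near $\mathcal T_n$. Choose $\lambda_n>0$ so small
that $f_0=\sum F_n$ converges in $C^\infty$. For $0<\delta_n<1$, let $X$ be
obtained from $B$ by removing $x_*$ and the cut tori
$\mathcal C_n=\mathcal T_n\cap\{\delta_n\leq\vartheta\leq2\pi\}$.

The angle $\vartheta$ has a smooth branch near $\mathcal C_n$, so $F_n$ differs
from a field in $C_c^\infty(X)$ by a gradient. Hence $J_0\in\mH_D$, and
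$J_\eps=0$ for every $\eps$. Suppose that $f_0+g$ is a potential of $J_\eps$,
with $g\in H^1_0(X)$ extended by zero. Since $J_0$ vanishes on each
$\mathcal C_n$, the field $f_0+g$ is curl-free in all of $B$ and is a gradient.
So $g$ has circulation $-2\pi\lambda_n$ along almost every parallel circle of
$\mathcal T_n$, while it vanishes outside an arc of angle $\delta_n$. The
Cauchy-Schwarz inequality gives
$\|g\|^2_{\mathcal T_n}\geq\kappa_n/\delta_n$, with $\kappa_n>0$ independent
of $\delta_n$. The choice $\delta_n\leq\kappa_n$ then contradicts
$g\in L^2(X)$. On arbitrary open sets in this dimension, the boundary
condition must therefore be placed on the current, as in \eqref{eq:het} and
\eqref{eq:hom}.

\end{document}
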